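\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\la}{\lambda}
\newcommand{\bA}{\bar{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Der}{\operatorname{Der}}

\title[Gelfand-Tsetlin patterns and the base affine space]{Gelfand-Tsetlin patterns, Coulomb branches, and differential operators on $SL_n/U$}
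\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gannon-Williams identifying $D_\hbar(SL_n/U)$ with a quantized Coulomb branch. After a linear shift, the degrees in the monopole formula become sums of binomial coefficients. The Coulomb branch algebra is therefore nonnegatively graded, and its degree zero part, which has a basis indexed by Gelfand-Tsetlin patterns, is $\C[SL_n/U]$. The theorem follows from this by elementary algebra, without geometric Satake or the derived Satake category. We also recover the description of the Gelfand-Graev action by quiver symmetries.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $n \geq 2$ and let $U \subset SL_n$ be the group of upper unitriangular matrices. Differential operators on the base affine space $SL_n/U$ have been studied in representation theory since \cite{BGG75}. We write $D_\hbar(SL_n/U)$ for the Rees algebra of the ring of these operators, filtered by order. Gannon and Williams showed that this algebra is produced by the Coulomb branch construction of Braverman-Finkelberg-Nakajima \cite{BFN18}. Our purpose is to give a direct proof of their result.

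\begin{Theorem}[{\cite[Thm. 1.1]{GWi23}}]\label{thm:main}
Let $\cM_C(Q_n)$ be the Coulomb branch of the quiver
\begin{equation}\label{eq:quiver}
\begin{tikzpicture}[baseline=(current bounding box.center), thick,
  v/.style={circle, draw, minimum size=32pt, inner sep=1pt}]
\node[v] (a) at (0,0) {$1$};
\node[v] (b) at (1.9,0) {$2$};
\node (c) at (3.6,0) {$\cdots$};
\node[v] (d) at (5.4,0) {$n-1$};
\node[v] (e) at (7.6,1.1) {$1$};
\node at (7.6,0.1) {$\vdots$};
\node[v] (f) at (7.6,-1.1) {$1$};
\node at (9.2,0) {($n$ leaves)};
\draw (a)--(b)--(c)--(d) (e)--(d)--(f);
\end{tikzpicture}
\end{equation}
with the gauge group (\ref{eq:HN}). There is an isomorphism of $\C[\hbar]$-algebras
$$\C_\hbar[\cM_C(Q_n)] \cong D_\hbar(SL_n/U).$$
At $\hbar = 0$ it gives $\C[\cM_C(Q_n)] \cong \C[T^*(SL_n/U)]$.
\end{Theorem}

The statement at $\hbar=0$ had been conjectured by Dancer-Hanany-Kirwan \cite{DHK21}. Both algebras in the theorem carry an action of $S_n$. On the left it permutes the $n$ leaves, and on the right it is the Gelfand-Graev action by partial Fourier transforms. Our argument also matches these.

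\begin{Theorem}[{cf. \cite{GWi23}}]\label{thm:weyl}
The isomorphism of Theorem \ref{thm:main} can be chosen to intertwine the two actions of $S_n$.
\end{Theorem}

The original proof passes through geometric Satake. It combines the realization of the regular sheaf by a quiver gauge theory \cite[Thm. 2.11]{BFN19b}, the description of $D_\hbar(SL_n/U)$ by costalks on the affine Grassmannian due to Ginzburg-Riche \cite{GR15}, and a base change theorem for ring objects. Dias \cite{Dia26} has since reproved the first of these inputs by a gluing method. Gannon-Webster \cite{GWe25} obtained the statement at $\hbar = 0$, and its parabolic analogue, from a functoriality theorem for Coulomb branches.

We use none of these results. About Coulomb branches we need only three general facts, which are the monopole formula, flatness together with the generic description over the base of the integrable system, and the embedding into difference operators. They are stated in Section \ref{sec:coulomb}. About $D_\hbar(SL_n/U)$ the proof of Theorem \ref{thm:main} needs only the definition.

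The idea is to find the order of a differential operator on the Coulomb side. Write $A = \C_\hbar[\cM_C(Q_n)]$. We shift its cohomological grading so that the degree of a monopole operator becomes a sum of binomial coefficients (Lemma \ref{lem:degree}). This sum is nonnegative, and it vanishes exactly on Gelfand-Tsetlin patterns, so that $A^0 = \C[SL_n/U]$. Commuting with an element of $A^0$ and dividing by $\hbar$ lowers the degree. This is the defining property of differential operators, and it leads to an embedding $A \subset D_\hbar(SL_n/U)$. Finally, the symbol of any differential operator can be multiplied into $A/\hbar A$ in two ways, by a function on $SL_n/U$ and by a polynomial on the Cartan subalgebra. The two multipliers are coprime, so the embedding is onto.

Several ingredients have precedents. The monopole formula for the quiver with one framed vertex in place of the leaves was expressed through Hall-Littlewood polynomials by Cremonesi-Hanany-Mekareeya-Zaffaroni \cite{CHMZ14}, and Proposition \ref{prop:count} amounts to the lowest order term of their expression. The freedom to shift the grading is noted in \cite[Sec. 2(iii)]{BFN18}. Lemma \ref{lem:GT} is the Gelfand-Tsetlin construction \cite{GT50} in the form of Gerasimov-Kharchev-Lebedev \cite{GKL04}; see \cite[App. B]{BFN19a} for its role in Coulomb branches. Proposition \ref{prop:embed} follows the standard theory of twisted differential operators \cite[Sec. 2]{BB93}. The coprimality argument is a variant of the codimension two arguments in \cite{BFM05,BFN18}.

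Gannon and Williams also prove, at $\hbar=0$, a separate theorem on reductions of $T^*SL_n$ at nonzero characters of $U$. We do not consider it here.

\section{Background and conventions}

\subsection{The base affine space}
Put $G = SL_n$ and $X = G/U$, and let $T \subset G$ be the diagonal torus. The Lie algebras of $G$, $TU$, $U$, $T$ are $\fg$, $\fb$, $\fu$, $\ft$. The weight lattice is $P = \Z^n/\Z(1,\dots,1)$, with coordinate vectors $\epsilon_j$, simple roots $\alpha_k$ and fundamental weights $\omega_k$. For $\mu \in P$, let $V_\mu$ be the irreducible representation whose highest weight is the decreasing rearrangement of $\mu$.

The group $G \times T$ acts on $X$ by $(g,\tau)\cdot xU = gx\tau^{-1}U$. A subscript $\mu$ denotes a weight space for the second factor. Thus $\C[X]_\mu \cong V_\mu^*$ if $\mu$ is dominant, and $\C[X]_\mu = 0$ otherwise. It is well known that this determines the ring.

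\begin{Lemma}\label{lem:cartan}
Let $G \times T$ act rationally on a commutative $\C$-algebra $R$. If $R$ is a domain and is isomorphic to $\C[X]$ as a representation, then it is equivariantly isomorphic to $\C[X]$ as an algebra.
\end{Lemma}

\begin{proof}
Isomorphisms $V_{\omega_k}^* \cong R_{\omega_k}$ define a homomorphism $\Sym(\bigoplus_k V^*_{\omega_k}) \to R$. In a dominant weight $\mu$ the source contains exactly one copy of $V_\mu^*$. It is generated by a monomial in highest weight vectors, which has nonzero image because $R$ is a domain. So the map is onto, and its kernel in weight $\mu$ is the sum of the other isotypic components. This kernel does not depend on $R$.
\end{proof}

The algebra $D_\hbar(X) = \bigoplus_{d \geq 0} \hbar^d D^{\leq d}(X)$ is graded by $d$. Let $K = \C(X)$, the fraction field of $\C[X]$, and let $D_\hbar(K)$ be the corresponding algebra of operators with rational coefficients. It is generated over $K[\hbar]$ by elements $\hat v = \hbar v$, for $v \in \Der K$, which depend left $K$-linearly on $v$ and are subject to
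\begin{equation}\label{eq:Drel}
[\hat v, r] = \hbar\, v(r) \quad (r \in K), \qquad [\hat v, \hat w] = \hbar\, \widehat{[v,w]}.
\end{equation}
Its quotient by $\hbar$ is $\Sym_K \Der K$.

We will twice use that a finite-dimensional $G$-stable space of rational sections of an equivariant vector bundle on $X$ consists of regular sections. Indeed, the locus where all of these sections are regular is nonempty and $G$-stable.

\subsection{The gauge theory}
The gauge group and representation attached to (\ref{eq:quiver}) are
\begin{equation}\label{eq:HN}
H = \big(GL_1 \times \cdots \times GL_{n-1} \times (\C^\times)^n\big)/\C^\times, \qquad N = \bigoplus_{k=1}^{n-1} \Hom(\C^k, \C^{k+1}).
\end{equation}
Here $(\C^\times)^n$ acts diagonally on $\C^n$, and we divide by the diagonal scalars. In \cite{GWi23} the group $H$ is called $\widetilde{T}$.

The coweight lattice $\Lambda$ of $H$ consists of the triangular integer arrays $\la = (\la_{k,i})_{1 \leq i \leq k \leq n}$ modulo constant arrays. We write $\la_k$ for the $k$th row and $|\la_k|$ for its sum, with $|\la_0| = 0$. The Weyl group $W = S_1 \times \cdots \times S_{n-1}$ permutes the entries in each row except the top row $\la_n$. The set $\Lambda^+$ of dominant coweights consists of the arrays in which $\la_1, \dots, \la_{n-1}$ are weakly decreasing. The group $\pi_1(H)$ is the quotient of $\Lambda$ by the coroots, and the two maps
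$$ \la \mapsto \la_n \in P, \qquad \la \mapsto \nu(\la) := \big(|\la_k| - |\la_{k-1}|\big)_{k=1}^n \in P $$
factor through it.

Let $\fs = \Lambda \otimes \C$, so that $\C[\fs]$ is generated by the differences of variables $x_{k,i}$. Note that
\begin{equation}\label{eq:dim}
\dim \fs = \tbinom{n+1}{2} - 1 = \dim X.
\end{equation}
Put $\Gamma = \C[\fs]^W$, and let $Z \subset \Gamma$ be the polynomial ring generated by the $x_{n,i} - x_{n,j}$. Let $\Delta \in \Gamma$ be the product of all roots $x_{k,i} - x_{k,j}$ of $H$ and all weights $x_{k+1,j} - x_{k,i}$ of $N$. In each factor $k < n$, so no factor lies in $Z$.

\subsection{Coulomb branches}\label{sec:coulomb}
Let $A = \C_\hbar[\cM_C(Q_n)]$ be the convolution algebra $H_\bullet^{H_{\mathcal{O}} \rtimes \C^\times}(\cR_{H,N})$ of \cite{BFN18}, and put $\bA = A/\hbar A$. The algebra $A$ is graded by cohomological degree, and also by $\pi_1(H)$. We call the second grading the \emph{charge}. We use the following three results, all of which are special cases of statements about arbitrary gauge theories. Write $a_+ = \max(a,0)$.

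\smallskip
\noindent\textbf{(C1) The monopole formula} \cite[Secs. 2(iii), 6(i)]{BFN18}. The stratification of $\cR_{H,N}$ by the preimages $\cR_\la$ of Schubert cells gives an isomorphism of bigraded vector spaces
$$ A \cong \bigoplus_{\la \in \Lambda^+} \C[\fs]^{W_\la}[\hbar]\, b_\la. $$
Here $\hbar$ and the linear forms on $\fs$ have cohomological degree $2$ and charge $0$. The element $b_\la$ has charge $[\la]$ and cohomological degree $2\delta(\la)$, where
$$ \delta(\la) = \sum_{k=1}^{n-1} \Big( \sum_{i,j} (\la_{k,i} - \la_{k+1,j})_+ - \sum_{i,j} (\la_{k,i} - \la_{k,j})_+ \Big). $$
If $\la$ is minuscule, then $\cR_\la$ is closed and $b_\la$ is its fundamental class.

\smallskip
\noindent\textbf{(C2) The integrable system} \cite[Lem. 5.3, Prop. 5.15, Sec. 5(v)]{BFN18}. The algebra $A$ contains $\Gamma[\hbar]$ and is flat over it, and $\hbar$ is central. The quotient $\bA$ is commutative, and there is an isomorphism of $\Gamma$-algebras
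$$ \bA[\Delta^{-1}] \cong \big(\C[\fs][\Delta^{-1}] \otimes \C[\Lambda]\big)^W. $$

\smallskip
\noindent\textbf{(C3) Difference operators} \cite[Rem. 5.23]{BFN18}, \cite[App. A]{BFN19a}. The inclusion of $\Gamma[\hbar]$ extends to an embedding of $A$ into the algebra $\bigoplus_{\la \in \Lambda} \C(\fs)(\hbar)\, u^\la$ of difference operators, in which $u^\la \varphi(x) = \varphi(x + \hbar\la) u^\la$. An element of charge $\gamma$ involves only the $u^\la$ with $[\la] = \gamma$. Let $u_{k,i}$ be the shift of $x_{k,i}$ by $\hbar$, and put $\chi_k(z) = \prod_{i=1}^k (z - x_{k,i})$, with $\chi_0 = 1$. For $1 \leq k < n$, the operators
\begin{equation}\label{eq:ef}
e_k = \sum_{i=1}^k \frac{\chi_{k-1}(x_{k,i} - \hbar/2)}{\chi_k'(x_{k,i})}\, u_{k,i}^{-1}, \qquad
f_k = -\sum_{i=1}^k \frac{\chi_{k+1}(x_{k,i} + \hbar/2)}{\chi_k'(x_{k,i})}\, u_{k,i}
\end{equation}
are, up to sign, the classes $b_\la$ for which $\la_k$ is $(0,\dots,0,-1)$, respectively $(1,0,\dots,0)$, and all other rows vanish.

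\smallskip
The shifts by $\hbar/2$ occur because in \cite{BFN19a} loop rotation also scales $N$. This choice does not affect the algebra, since a central cocharacter of $H$ scales $N$; changing it translates $x_{k,i}$ by $\pm k\hbar/2$.

By (C2) the bracket $\{a,b\} = \hbar^{-1}[a,b]$ is defined on $A$. By (C3) the algebra $A$ is a domain, and for a linear form $y \in \Gamma$ and an element $a$ of charge $[\la]$ we have
\begin{equation}\label{eq:charge}
\{y, a\} = -\langle y, \la \rangle\, a.
\end{equation}
We will use (C2) in the following form.

\begin{Lemma}\label{lem:prime}
The ring $\bA$ is a domain of transcendence degree $2 \dim X$. Every irreducible $p \in Z$ is a prime element of $\bA$.
\end{Lemma}

\begin{proof}
Let $p \in Z$ be zero or irreducible. Then $\C[\fs]/(p)$ is a domain, because $\C[\fs]$ is a polynomial ring over $Z$. The image of $\Delta$ in this domain is nonzero, because no factor of $\Delta$ lies in $Z$. As $p$ is $W$-invariant, $\Gamma/(p)$ is a subring of $\C[\fs]/(p)$. Hence $\Delta$ is a nonzerodivisor on $\Gamma/(p)$, and by flatness also on $\bA/(p)$. Using the invariance of $p$ again, we get embeddings
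$$ \bA/(p) \hookrightarrow \bA[\Delta^{-1}]/(p) \hookrightarrow \big(\C[\fs]/(p)\big)[\Delta^{-1}] \otimes \C[\Lambda], $$
and the last ring is a domain. The transcendence degree is given by (C2) and (\ref{eq:dim}).
\end{proof}

\section{Monopole operators and Gelfand-Tsetlin patterns}

In this section we regrade $A$ and compute its degree zero part. The linear function
$$ \ell(\la) = \sum_{k=1}^{n-1} |\la_k| - \sum_{j=1}^n (j-1)\la_{n,j} $$
vanishes on constant arrays and on coroots, so it is defined on $\pi_1(H)$. From now on, the \emph{degree} of an element of cohomological degree $2d$ and charge $\gamma$ means $d - \ell(\gamma)$. This is an algebra grading in which $\hbar$ and the linear forms on $\fs$ have degree $1$, and $\{\cdot,\cdot\}$ has degree $-1$. We write $A^d$ for the part of degree $d$, and $A^d_\mu \subset A^d$ for the part whose charge has top row $\mu \in P$.

Represent $\la \in \Lambda^+$ by an array with nonnegative entries, and let $m_k(t)$ be the number of entries of $\la_k$ that are at least $t$. We put $m_0(t) = 0$ and
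$$ \kappa(\mu) = \sum_{i<j} (\mu_j - \mu_i)_+ \qquad (\mu \in P). $$

\begin{Lemma}\label{lem:degree}
With $\binom{a}{2} = a(a-1)/2$ for all $a \in \Z$, we have
$$ \deg b_\la = \delta(\la) - \ell(\la) = \kappa(\la_n) + \sum_{t \geq 1} \sum_{k=1}^n \binom{m_k(t) - m_{k-1}(t)}{2}. $$
\end{Lemma}

\begin{proof}
Write $\la = \sum_{t \geq 1} \la^{(t)}$, where $\la^{(t)}$ has a $1$ wherever $\la$ has an entry at least $t$, and a $0$ elsewhere. For integers $a, b \geq 0$, the number $(a-b)_+$ counts the $t \geq 1$ with $a \geq t > b$. So $\delta$, $\ell$, $\kappa$ and the double sum are all additive for this decomposition, and we may assume that all entries are $0$ or $1$. Let $m_k$ be the number of ones in row $k$. Then
$$ \delta(\la) = \sum_{k<n} \big( m_k(k+1-m_{k+1}) - m_k(k-m_k) \big) = \sum_{k<n} m_k(1 + m_k - m_{k+1}). $$
Counting the pairs $i<j$ with $\la_{n,j} = 1$ gives $\sum_j (j-1)\la_{n,j} = \binom{m_n}{2} + \kappa(\la_n)$. Therefore
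$$ \delta(\la) - \ell(\la) - \kappa(\la_n) = \sum_{k<n} m_k(m_k - m_{k+1}) + \binom{m_n}{2} = \sum_{k=1}^n \binom{m_k - m_{k-1}}{2}. \qedhere $$
\end{proof}

We say that $\la \in \Lambda^+$ is a \emph{pattern} if, once its top row is sorted, it is a Gelfand-Tsetlin pattern. That is, we then have $\la_{k,i} \geq \la_{k-1,i} \geq \la_{k,i+1}$ for all $i<k$.

\begin{Proposition}\label{prop:count}
Each $A^d_\mu$ is finite-dimensional, and it vanishes if $d < \kappa(\mu)$. The $b_\la$, for $\la$ a pattern with top row $\mu$, form a basis of $A_\mu^{\kappa(\mu)}$.
\end{Proposition}

\begin{proof}
We have $\binom{a}{2} \geq 0$, with equality exactly when $a \in \{0,1\}$. The condition that every $m_k(t) - m_{k-1}(t)$ is $0$ or $1$ says that $\la$ is a pattern. So everything except finite-dimensionality follows from (C1) and Lemma \ref{lem:degree}.

If $\max \la_n < t \leq \max \la$, then $m_0(t) = m_n(t) = 0$ and some $m_k(t)$ is positive, so one of the differences is negative. If $\min \la < t \leq \min \la_n$, then $m_n(t) = n$ and $m_k(t) < k$ for some $k$, so one of the differences is at least $2$. Each such $t$ adds at least $1$ to $\deg b_\la$. Hence only finitely many $\la$ have a given top row and $\deg b_\la \leq d$.
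\end{proof}

In particular $A$ is nonnegatively graded, and $A^1_0$ is a finite-dimensional Lie algebra under $\{\cdot,\cdot\}$. By Lemma \ref{lem:degree} it contains $e_k$ and $f_k$. It also contains
$$ h_k = 2|x_k| - |x_{k-1}| - |x_{k+1}|, \qquad \text{where } |x_k| = \textstyle\sum_i x_{k,i}. $$

\begin{Lemma}\label{lem:GT}
The elements $e_k, h_k, f_k$ are the images of the Chevalley generators under a Lie algebra homomorphism $\fg \to A^1_0$. Under the resulting action of $\fg$ on $A$ by brackets, an element of charge $[\la]$ has weight $-\nu(\la)$.
\end{Lemma}

\begin{proof}
The assertion about weights is (\ref{eq:charge}), and it includes the relations between $h_k$ and $e_l, h_l, f_l$.

If $l \neq k, k+1$, then neither of $e_l$, $f_k$ shifts a variable occurring in the other. If $l = k+1$, consider the $j$th term of $e_{k+1}$ and the $i$th term of $f_k$. Each has just one factor that is shifted by the other, namely $\pm c$ with $c = x_{k,i} - x_{k+1,j} + \hbar/2$. In either order these factors multiply to $-c(c+\hbar)$. So $[e_l, f_k] = 0$ for $l \neq k$.

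In $[e_k, f_k]$ the coefficient of $u_{k,i}u_{k,j}^{-1}$ vanishes for $i \neq j$. Indeed, with $y = x_{k,i} - x_{k,j}$, the two products differ only in having $y(-y-\hbar)$ or $(-y)(y+\hbar)$ in the denominator. The remaining terms are $\hbar$ times the residues of
$$ \frac{\chi_{k-1}(z)\,\chi_{k+1}(z)}{\chi_k(z - \hbar/2)\,\chi_k(z + \hbar/2)} = 1 + h_k z^{-1} + O(z^{-2}) $$
at its poles $z = x_{k,i} \pm \hbar/2$. So $\{e_k, f_k\} = h_k$. The Serre relations now follow from the representation theory of $\mathfrak{sl}_2$, since $A^1_0$ is finite-dimensional.
\end{proof}

The action of $\fg$ preserves the finite-dimensional spaces $A^d_\mu$, so it integrates to an action of $G$ by algebra automorphisms. Letting $T$ act on $A^d_\mu$ with weight $\mu$, we obtain an action of $G \times T$ on $A$.

\begin{Proposition}\label{prop:zero}
For every $\mu \in P$ we have $A_\mu^{\kappa(\mu)} \cong V_\mu^*$, and this space injects into $\bA$. There is a $G \times T$-equivariant algebra isomorphism $A^0 \cong \C[X]$.
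\end{Proposition}

\begin{proof}
The character of $A_\mu^{\kappa(\mu)}$ is $\sum e^{-\nu(\la)}$, summed over the patterns with top row $\mu$. By the Gelfand-Tsetlin formula for Schur polynomials, this is the character of $V_\mu^*$. The space meets $\hbar A$ trivially because $A_\mu^{\kappa(\mu)-1} = 0$. In particular $A^0 = \bA^0$ is a commutative domain. Since $\kappa(\mu) = 0$ exactly when $\mu$ is dominant, Lemma \ref{lem:cartan} applies.
\end{proof}

\section{Proofs of main results}

From now on we identify $R := A^0$ with $\C[X]$. For $\xi \in \fg$, the derivation $\{\xi, \cdot\}$ of $R$ is the vector field $\xi_X$ of the $G$-action.

If $r \in R$, then $\{r, \cdot\}$ lowers degrees, so $\operatorname{ad} r$ is locally nilpotent on $A$. Hence $R \setminus \{0\}$ is an Ore set in the domain $A$. The localization $A_K = K \otimes_R A$ is a nonnegatively graded domain with an action of $G \times T$, and its quotient by $\hbar$ is $\bA_K = K \otimes_R \bA$.

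\begin{Proposition}\label{prop:embed}
There is a graded $G \times T$-equivariant isomorphism $A_K \cong D_\hbar(K)$ which is the identity on $K[\hbar]$ and takes $\xi \in \fg$ to $\hbar\,\xi_X$. It carries $A$ into $D_\hbar(X)$.
\end{Proposition}

\begin{proof}
We first work modulo $\hbar$. The ring $\bA_K$ is a graded Poisson domain with degree zero part $K$. The $K$-linear map
$$ \sigma \colon \bA_K^1 \to \Der K, \qquad a \mapsto \{a, \cdot\}, $$
is onto, because the $\xi_X$ span $\Der K$. Choose a transcendence basis $q_1, \dots, q_m$ of $K$, where $m = \dim X$, and elements $p_i \in \bA^1_K$ with $\{p_i, q_j\} = \delta_{ij}$. The derivations $\partial_j = \{\cdot, q_j\}$ of $\bA_K$ commute, are locally nilpotent, and satisfy $\partial_j p_i = \delta_{ij}$. By Taylor's formula, $\bA_K$ is therefore the polynomial ring $C[p_1, \dots, p_m]$ over the graded subring $C = \bigcap_j \ker \partial_j$, which contains $K$.

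By Lemma \ref{lem:prime} the ring $C$ has transcendence degree $m$ over $\C$, so it is algebraic over $K$. But in a graded domain, a nonzero homogeneous element of positive degree is transcendental over the degree zero part. Thus $C = K$. It follows that $\sigma$ is bijective and that
\begin{equation}\label{eq:sym}
\bA_K \cong \Sym_K \Der K.
\end{equation}

Next we lift $\sigma^{-1}$. We now have an exact sequence $0 \to \hbar K \to A^1_K \to \Der K \to 0$. Consider the left $K$-linear, $G \times T$-equivariant map
$$ \beta \colon K \otimes \fg \to A^1_K, \qquad r \otimes \xi \mapsto r\xi. $$
Let $\mathcal{I}$ be the kernel of the action map $\mathcal{O}_X \otimes \fg \to \mathcal{T}_X$, an equivariant vector bundle with fiber $\fu$ at the base point. The map $\beta$ sends rational sections of $\mathcal{I}$ into $\hbar K$, and so defines a $G \times T$-invariant rational section of $\mathcal{I}^*$. This section is regular. The diagonal copy of $T$ in $G \times T$ fixes the base point and has no nonzero invariants in $\fu^*$. So the section vanishes at the base point, and therefore everywhere.

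Thus $\beta$ descends to a map $\Der K \to A_K^1$. It satisfies the relations (\ref{eq:Drel}), since for $r, r' \in K$ and $\xi, \eta \in \fg$ we have
$$ \{r\xi, r'\} = r\,\xi_X(r'), \qquad \{r\xi, r'\eta\} = rr'\{\xi,\eta\} + r\,\xi_X(r')\,\eta - r'\eta_X(r)\,\xi. $$
We obtain a graded equivariant homomorphism $D_\hbar(K) \to A_K$, which is bijective modulo $\hbar$ by (\ref{eq:sym}). Both algebras are nonnegatively graded and have no $\hbar$-torsion, so it is bijective by induction on the degree.

Finally, this isomorphism identifies $A^d_\mu$ with a finite-dimensional $G$-stable space of rational sections of the bundle of differential operators of order at most $d$. Such sections are regular.
\end{proof}

We regard $A$ as a subalgebra of $D_\hbar(X)$. Passing to symbols gives equivariant inclusions
\begin{equation}\label{eq:sandwich}
\bA \subset \C[T^*X] \subset K \otimes_R \bA.
\end{equation}

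\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that $\bA = \C[T^*X]$. Indeed, every element of $D_\hbar(X)$ of degree $d$ then lies in $A^d + \hbar D_\hbar(X)^{d-1}$, and $A = D_\hbar(X)$ follows by induction on $d$.

Use the trace form to write $T^*X = G \times^U \fb$. Up to sign, the moment map of $T$ is the projection to $\fb/\fu = \ft$. By (\ref{eq:charge}), the derivation $\{x_{n,i} - x_{n,j}, \cdot\}$ acts on $R_\mu$ by the scalar $\mu_j - \mu_i$. So the $x_{n,i} - x_{n,j}$ are symbols of vector fields of the $T$-action, and $Z$ is the pullback of $\C[\ft]$. Let $F$ be its fraction field. If $y \in \ft$ is regular, then $U$ acts simply transitively on $y + \fu$. Hence $(g,y) \mapsto [g,y]$ is an open embedding $G \times \ft^{\mathrm{reg}} \to T^*X$, and
$$ \C[T^*X] \subset F \otimes \C[G], $$
where $G \times T$ acts on the right-hand side by left and right translations of $G$.

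By Proposition \ref{prop:zero}, for each $j$ the ring $\bA$ contains a copy of $V_{\epsilon_j}^* = (\C^n)^*$ of $T$-weight $\epsilon_j$. By the Peter-Weyl theorem, the only such copy in $\C[G]$ is the span of the matrix entries $g_{1j}, \dots, g_{nj}$. So by Schur's lemma there is a nonzero $c_j \in F$ with $c_j g_{ij} \in \bA$ for all $i$. The matrix entries generate $\C[G]$, so $\bA$ spans $F \otimes \C[G]$ over $F$.

Now let $\varphi \in \C[T^*X]$. We have just shown that $z\varphi \in \bA$ for some nonzero $z \in Z$, which we take of least degree. By (\ref{eq:sandwich}) we also have $r\varphi \in \bA$ for some nonzero $r \in R$. Suppose that $z = pz'$ with $p \in Z$ irreducible. Then in $\bA$ we have
$$ r \cdot (z\varphi) = p \cdot z' \cdot (r\varphi). $$
By Lemma \ref{lem:prime}, $p$ is prime in $\bA$. It does not divide $r$, because $r$ has degree zero and $\bA$ is a nonnegatively graded domain. So $p$ divides $z\varphi$ in $\bA$. This means that $z'\varphi \in \bA$, contrary to the choice of $z$. Hence $z$ is constant and $\varphi \in \bA$.
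\end{proof}

To prove Theorem \ref{thm:weyl} we recall the Gelfand-Graev automorphisms $\mathbf{F}_1, \dots, \mathbf{F}_{n-1}$ of $D_\hbar(X)$ from \cite{BBP02} and \cite[Sec. 3.2]{GR15}. Let $M_i$ be the commutator subgroup of the minimal parabolic of type $\alpha_i$. Then $X$ is the complement of the zero section in a $G$-equivariant rank two symplectic vector bundle over $G/M_i$, and the total space has the same global differential operators as $X$. The coroot $\alpha_i^\vee \colon \C^\times \to T$ scales the fibers, with linear functions having weight $1$. In a local symplectic trivialization with fiber coordinates $q_1, q_2$, and with $p_j = \hbar\,\partial/\partial q_j$, the map $\mathbf{F}_i$ fixes the operators on the base and sends
$$ (q_1, q_2, p_1, p_2) \mapsto (-p_2, p_1, q_2, -q_1). $$
It fixes the vector fields of $\mathfrak{sl}_2$ along the fibers, and those of $\fg$ are locally combinations of these and of vector fields on the base. So $\mathbf{F}_i$ has the following properties.
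\begin{enumerate}
\item[(a)] It fixes $\hbar$ and the elements of $\fg$.
\item[(b)] It takes elements of degree $d$ and $\alpha_i^\vee$-weight $m$ to elements of degree $d+m$ and $\alpha_i^\vee$-weight $-m$.
\item[(c)] For $k \neq i$ it fixes $R_{\omega_k}$ pointwise, these functions being pulled back from $G/M_i$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Let $s_i$ be the automorphism of $A = D_\hbar(X)$ induced by exchanging the leaves $i$ and $i+1$. It preserves cohomological degree, permutes the top row of the charge, and fixes $b_\la$ whenever $\la$ is minuscule with $\la_{n,i} = \la_{n,i+1}$. In particular it fixes $e_k$ and $f_k$, which gives (a). The formula for $\ell$ gives (b). Every pattern with top row $\omega_k$ has entries in $\{0,1\}$ and so is minuscule, which gives (c) by Proposition \ref{prop:count}.

Consequently $s_i^{-1}\mathbf{F}_i$ preserves degrees and commutes with $G$. It acts trivially on $R_{\omega_k}$ for $k \neq i$, and by Schur's lemma it acts on $R_{\omega_i}$ by a scalar $c_i \in \C^\times$. So it agrees with $\alpha_i^\vee(c_i) \in T$ on $R$, on $\fg$ and on $\hbar$. Since $K$, $\fg$ and $\hbar$ generate $A_K$, we conclude that $\mathbf{F}_i = s_i \circ \alpha_i^\vee(c_i)$.

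Choose $\tau \in T$ with $\alpha_i(\tau) = c_i$ for all $i$. As $s_i$ takes weight $\mu$ to weight $s_i\mu$, we have
$$ \tau^{-1} \circ s_i \circ \tau = s_i \circ \alpha_i^\vee(\alpha_i(\tau)) = \mathbf{F}_i. $$
So the isomorphism of Theorem \ref{thm:main}, followed by $\tau^{-1}$, intertwines $s_i$ with $\mathbf{F}_i$ for every $i$.
\end{proof}

We end with two further consequences of the construction.

\begin{Remark}
The proof of Theorem \ref{thm:weyl} does not assume that the $\mathbf{F}_i$ satisfy the braid relations. It therefore proves these relations for $SL_n$.
\end{Remark}

\begin{Remark}
The isomorphism respects the gradings by $P$. It also takes $Z[\hbar]$ to the subalgebra generated by $\hbar$ and the vector fields of $T$, since two $G$-invariant elements of degree one with the same symbol differ by a constant multiple of $\hbar$. Moreover, it takes the copy of $\mathfrak{sl}_n$ generated by the monopole operators (\ref{eq:ef}) to the vector fields of $SL_n$. This last compatibility is stated as an expectation in \cite[Sec. 4]{GWi23}.
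\end{Remark}

\begin{thebibliography}{CHMZ14}

\bibitem[BB93]{BB93}
A.~Beilinson and J.~Bernstein, \emph{A proof of Jantzen conjectures}, I.~M. Gelfand Seminar, Adv. Soviet Math., vol.~16, Part 1, Amer. Math. Soc., 1993, pp.~1--50.

\bibitem[BBP02]{BBP02}
R.~Bezrukavnikov, A.~Braverman, and L.~Positselskii, \emph{Gluing of abelian categories and differential operators on the basic affine space}, J. Inst. Math. Jussieu \textbf{1} (2002), 543--557.

\bibitem[BFM05]{BFM05}
R.~Bezrukavnikov, M.~Finkelberg, and I.~Mirkovi\'c, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005), 746--768.

\bibitem[BFN18]{BFN18}
A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal{N}=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

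\bibitem[BFN19a]{BFN19a}
A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal{N}=4$ quiver gauge theories and slices in the affine Grassmannian}, with appendices by the authors, J.~Kamnitzer, R.~Kodera, B.~Webster and A.~Weekes, Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

\bibitem[BFN19b]{BFN19b}
A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Ring objects in the equivariant derived Satake category from Coulomb branches}, Adv. Theor. Math. Phys. \textbf{23} (2019), 253--344.

\bibitem[BGG75]{BGG75}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Differential operators on the base affine space and a study of $\mathfrak{g}$-modules}, Lie groups and their representations (Budapest, 1971), Halsted Press, 1975, pp.~21--64.

\bibitem[CHMZ14]{CHMZ14}
S.~Cremonesi, A.~Hanany, N.~Mekareeya, and A.~Zaffaroni, \emph{Coulomb branch Hilbert series and Hall-Littlewood polynomials}, J. High Energy Phys. (2014), no.~9, 178.

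\bibitem[DHK21]{DHK21}
A.~Dancer, A.~Hanany, and F.~Kirwan, \emph{Symplectic duality and implosions}, Adv. Theor. Math. Phys. \textbf{25} (2021), 1367--1387.

\bibitem[Dia26]{Dia26}
B.~da~Silveira~Dias, \emph{Rankin-Selberg duality via gluing}, arXiv:2607.22965 (2026).

\bibitem[GKL04]{GKL04}
A.~Gerasimov, S.~Kharchev, and D.~Lebedev, \emph{Representation theory and quantum inverse scattering method: the open Toda chain and the hyperbolic Sutherland model}, Int. Math. Res. Not. (2004), no.~17, 823--854.

\bibitem[GR15]{GR15}
V.~Ginzburg and S.~Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu \textbf{14} (2015), 493--575.

\bibitem[GT50]{GT50}
I.~M. Gelfand and M.~L. Tsetlin, \emph{Finite-dimensional representations of the group of unimodular matrices}, Dokl. Akad. Nauk SSSR \textbf{71} (1950), 825--828.

\bibitem[GWe25]{GWe25}
T.~Gannon and B.~Webster, \emph{Functoriality of Coulomb branches}, arXiv:2501.09962 (2025).

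\bibitem[GWi23]{GWi23}
T.~Gannon and H.~Williams, \emph{Differential operators on the base affine space of $SL_n$ and quantized Coulomb branches}, arXiv:2312.10278 (2023).

\end{thebibliography}

\end{document}
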